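# Finite Models for the Triguarded Fragment with Transitive Guards and Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triguarded fragment (TGF) has the finite model property, and its extension by transitive guards is known to be decidable when constants are absent. We strengthen both results, admitting constants as well as positive Boolean combinations of transitive guards. A sentence of this logic has a finite model whenever it has a model without infinite strict chains. The size bound is triply exponential and tight, and both satisfiability and finite satisfiability are 3ExpTime-complete. With equality, one constant and one transitive guard make even the guarded fragment undecidable. This settles the main problem left open by Kieroński and Rudolph.

## 1. Introduction

The guarded fragment, GF [1, 11], and the two-variable fragment [12] obtain decidability by different restrictions on quantification. The *triguarded fragment*, TGF [21], combines their equality-free versions by requiring guards only for subformulas with three or more free variables. Kieroński and Rudolph [18] proved that every satisfiable TGF sentence has a model of doubly exponential size. Fiuk [8] later gave a probabilistic proof with a sharper exponent.

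None of these logics can express transitivity, but transitive relations can be added as guards. Satisfiability is 2ExpTime-complete for the resulting logics GF+TG (with equality) [22] and TGF+TG (without it) [17]. The finite model property fails, but finite satisfiability has the same complexity, and minimal finite models are at most doubly exponential [18, 20].

These results assume that there are no constants. Removing that assumption is the central open problem of [18], whose authors expected both logics to stay decidable and noted an N2ExpTime lower bound for TGF+TG. Decidability with constants is still listed as open in [19].

Several other extensions have been studied. For GF, general satisfiability stays decidable with conjunctions of transitive guards [15] and with regular guards [3]. We know of no finite-model counterpart of these results, although one exists for the incomparable unary negation fragment [7]. Equality-free GF with *nested* equivalences, which may occur outside guards, has the finite model property [9]. That result covers neither independent equivalences nor non-symmetric relations.

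We study TGF+PG, the triguarded fragment with constants, equalities $x=c$, and *positive guards*: combinations of transitive atoms by $\wedge$ and $\vee$. We prove the following.

- A TGF+PG sentence has a finite model if and only if it has a model in which no transitive relation has an infinite strictly ascending or descending chain. Triply exponential size suffices. Doubly exponential size suffices without transitive symbols, or without constants, or for bounded arity. The model-size theorems of [18] for TGF and TGF+TG are special cases (Theorem 9).
- TGF with constants and any number of equivalence guards has the finite model property. The bound stays doubly exponential for atomic guards and is triply exponential for their conjunctions (Corollary 10).
- Satisfiability and finite satisfiability of TGF+PG and of TGF+TG with constants are 3ExpTime-complete. Hardness and triply exponential models arise already in equality-free GF+TG with one constant and one transitive symbol (Theorems 12 and 13).
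- GF+TG with equality and one constant is undecidable, over finite and over arbitrary structures (Theorem 14).

The main step is the construction in Section 3.4. It gives a finite structure in which all intersections of the transitive relations are controlled at once.

## 2. Logics

Signatures consist of constants, *ordinary* relation symbols (possibly nullary), and binary *transitive* symbols $T_1,\dots,T_k$. The latter are always interpreted as transitive relations. Structures are written $\mathfrak A,\mathfrak B,\dots$ and their domains $A,B,\dots$. Doubly and triply exponential mean $2^{2^{\mathrm{poly}}}$ and $2^{2^{2^{\mathrm{poly}}}}$ in the length of the sentence.

Let $L=\{T_1,T_1^-,\dots,T_k,T_k^-\}$, where $T^-$ denotes the converse of $T$ and $T^{--}=T$. For $F\subseteq L$ put $F^-=\{T^-:T\in F\}$. We call $T$ *strict in* $F$ if $T\in F$ and $T^-\notin F$. The *link* of a pair of elements is
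$$\mathrm{lk}(a,b)=\{T\in L: T(a,b)\}.$$
A structure is *chain-finite* if there are no $T\in L$ and $a_0,a_1,\dots$ with $T$ strict in every $\mathrm{lk}(a_i,a_{i+1})$. Finite structures are chain-finite, and so are structures in which all the $T_i$ are equivalences.

**Positive guards.** The formulas of TGF+PG are generated by the following rules, with $\forall$ treated as an abbreviation.

1. Ordinary atoms are formulas, as are equalities $s=c$ between a term and a constant.
2. Boolean combinations of formulas are formulas.
3. If $\psi$ is a formula and $\gamma$ is an ordinary atom containing $\bar y$ and all free variables of $\psi$, then $\exists\bar y(\gamma\wedge\psi)$ is a formula.
4. Let $x,y$ be distinct variables. If $\theta$ is built by $\wedge,\vee$ from atoms $T_i(x,y)$, $T_i(y,x)$ and formulas with free variables among $x,y$, then $\exists y\,\theta$ is a formula.

A sentence is *simple* if the transitive atoms introduced by each application of rule 4 use at most one symbol.

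Without transitive symbols we obtain TGF. Transitive atoms with at most one variable are definable, since $T(x,x)\equiv\exists y(T(x,y)\wedge T(y,x))$, $T(x,c)\equiv\exists y(T(x,y)\wedge y=c)$, and so on. Hence TGF+TG with constants, where every transitive guard is a single atom, translates into simple sentences.

**Normal form.** A sentence is in *normal form* if it has the shape
$$\bigwedge_i\forall\bar x\big(\gamma_i(\bar x)\to\exists\bar y\,\psi_i(\bar x,\bar y)\big)\ \wedge\ \forall xy\,\eta(x,y)\ \wedge\ \bigwedge_{j=1}^m\forall x\exists y\,\lambda_j(x,y),\tag{1}$$
where $m\ge1$, the formulas $\psi_i,\eta,\lambda_j$ are quantifier-free, and:

- $\gamma_i$ is an ordinary atom or $\top$, and its variables are exactly $\bar x$. Both $\bar x$ and $\bar y$ may be empty.
- The only transitive atoms are of the form $T(x,y)$ or $T(y,x)$. They occur only negatively in $\eta$, only positively in the $\lambda_j$, and nowhere else.

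Replacing $\eta$ by $\eta(x,y)\wedge\eta(y,x)$, we always take $\eta$ to be symmetric. The *width* $w\ge2$ is the maximum of the arities and of the numbers of variables in the conjuncts. The sentence is *pure* if it has no constants and no nullary symbols. A pure sentence has no equalities.

**Lemma 1.** *From a TGF+PG sentence $\varphi_0$ one can compute in polynomial time a normal form sentence $\varphi$ such that $\varphi\models\varphi_0$ and every model of $\varphi_0$ expands to a model of $\varphi$. The width is at most the larger of 2 and the maximal arity in $\varphi_0$. If $\varphi_0$ is simple, each $\lambda_j$ mentions at most one transitive symbol.*

*Proof.* Working from the inside out, replace each quantified subformula $\chi(\bar x)$ by a fresh ordinary atom $P_\chi(\bar x)$. For rule 3 add
$$\forall\bar x(P_\chi\to\exists\bar y(\gamma\wedge\psi))\quad\text{and}\quad\forall\bar x\bar y(\gamma\to(\psi\to P_\chi)).$$
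For rule 4 add $\forall x\exists y(\neg P_\chi\vee\theta)$ and conjoin $\neg\theta\vee P_\chi$ to $\eta$. These axioms say that $P_\chi$ is equivalent to $\chi$. Finally, conjoin what remains of $\varphi_0$ to $\eta$, and add $\forall x\exists y\top$. ∎

**External results.** Our upper bounds use no external theorems. The lower bounds use three.

- 3ExpTime equals alternating doubly exponential space, and 2ExpTime equals alternating exponential space [6].
- Satisfiability of TGF with constants is N2ExpTime-hard [21].
- Satisfiability and finite satisfiability are undecidable for relational sentences $\forall xy\exists z\,\psi$, where $\psi$ is quantifier-free and may use equality [10, 5].

## 3. Finite model construction for TGF+PG

Until Section 3.6, fix a pure sentence $\varphi$ of the form (1), of length $n$ and width $w$. We separate the transitive part of a model, which we call a skeleton, from its ordinary part. We first show that every skeleton can be completed to a model, and then construct small skeletons.

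### 3.1. Catalogues and skeletons

An *ordinary structure* interprets only the ordinary symbols and may be empty. A *1-type* is an isomorphism type of one-element ordinary structures, and $\mathrm{tp}(a)$ is the 1-type of $a$. There are at most $t:=2^n$ 1-types. A given set of at most $w$ elements carries at most $M:=2^{nw^w}$ ordinary structures.

Let $\tau$ be an ordinary structure on $\{1,2\}$ and let $F\subseteq L$. We write $(\tau,F)\models\xi$ if $\xi(1,2)$ is true when the ordinary atoms are read in $\tau$ and $\mathrm{lk}(1,2)$ is taken to be $F$.

A *catalogue* is a class $\mathcal T$ of ordinary structures with at most $w$ elements such that:

- **(C1)** $\mathcal T$ is closed under isomorphisms and substructures.
- **(C2)** $(\tau,\emptyset)\models\eta$ for every $\tau\in\mathcal T$ on $\{1,2\}$.
- **(C3)** Suppose $\tau\in\mathcal T$, the entries of $\bar a$ make up the domain of $\tau$, and $\tau\models\gamma_i[\bar a]$. Then some $\tau'\in\mathcal T$ extends $\tau$ by a tuple $\bar b$ of distinct new elements with $\tau'\models\psi_i[\bar a,\bar b]$.

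Let $\boldsymbol\alpha$ be the set of 1-types in $\mathcal T$. A triple $(\alpha,F,\alpha')$ is *admissible* if some $\tau\in\mathcal T$ on $\{1,2\}$ has $\mathrm{tp}(1)=\alpha$, $\mathrm{tp}(2)=\alpha'$ and $(\tau,F)\models\eta$. It is *$j$-admissible* if $\tau$ can be chosen with $(\tau,F)\models\eta\wedge\lambda_j$. Since transitive atoms are negative in $\eta$, admissibility is preserved when $F$ shrinks.

For $\mathfrak A\models\varphi$, let $\mathcal T_{\mathfrak A}$ consist of the ordinary structures with at most $w$ elements that have a map into $\mathfrak A$ preserving ordinary atoms and their negations. The map need not be injective.

**Claim 2.** *$\mathcal T_{\mathfrak A}$ is a catalogue. For all $a,b\in A$, possibly equal, $(\mathrm{tp}(a),\mathrm{lk}(a,b),\mathrm{tp}(b))$ is admissible. It is $j$-admissible if $\mathfrak A\models\lambda_j[a,b]$.*

*Proof.* (C1) is clear, and (C2) follows from the polarity of $\eta$. For (C3), map $\bar a$ into $\mathfrak A$, send new elements to witnesses for its image, and pull back the relations. For the last two statements, pull back along $1\mapsto a$, $2\mapsto b$. ∎

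A *skeleton* over $\mathcal T$ is a nonempty, at most countable set $B$ with transitive relations $T_1,\dots,T_k$ and a surjection $a\mapsto\alpha_a$ onto $\boldsymbol\alpha$, such that:

- **(K1)** $(\alpha_a,\mathrm{lk}(a,b),\alpha_b)$ is admissible for all $a,b\in B$.
- **(K2)** For each $a$, the formula $\eta(x,x)$ is true for the 1-type $\alpha_a$ and the loops $\mathrm{lk}(a,a)$.
- **(K3)** For all $a,j$ there is $b$ such that $(\alpha_a,\mathrm{lk}(a,b),\alpha_b)$ is $j$-admissible.

### 3.2. From skeletons to models

The next proof combines the circular choice of witnesses from [12] with the random construction of Gurevich and Shelah [14], in the form developed by Fiuk [8].

**Lemma 3.** *If there is a skeleton $B$ over some catalogue, then $\varphi$ has a model. If $B$ is finite, there is a model of size at most $\big(12nwm\,|B|\,2^{n(2w)^w}\big)^5$.*

*Proof.* We first build a *block* on $B\times\mathbb Z_3\times\{1,\dots,m\}$. Pull back the 1-types and the transitive relations from $B$. This preserves transitivity.

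For each element $(a,i,h)$ and each $j$, take $b$ from (K3). Put an ordinary structure witnessing $j$-admissibility on the pair $(a,i,h),(b,i+1,j)$. No pair is treated twice, because the middle coordinates determine its direction and the last coordinate of its target determines $j$. On all other pairs of distinct elements use (K1). By this and (K2), the block satisfies $\forall xy\,\eta$ and every $\forall x\exists y\,\lambda_j$.

Let $D$ be the disjoint union of $w(J+1)$ blocks, with $J$ to be chosen later. We add no further transitive facts. Draw *proposals* independently and uniformly as follows.

- For two elements from different blocks, draw a member of $\mathcal T$ on this pair with the correct 1-types. One exists by (K1). This proposal is always accepted.
- For each $Z\subseteq D$ with $3\le|Z|\le w$, draw any ordinary structure on $Z$. Proceeding by increasing $|Z|$, accept it if it belongs to $\mathcal T$ and agrees with the structure already defined on all proper subsets of $Z$. If it is rejected, no fact has $Z$ as its set of entries.

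Call the result $\mathfrak D$. By (C2) it satisfies the last two parts of (1). Moreover, if $\mathfrak D\models\gamma_i[\bar a]$, then the substructure on the entries of $\bar a$ belongs to $\mathcal T$.

A *task* is a triple $(i,\bar a,\tau)$, where $\tau\in\mathcal T$ is a structure on the set $X\subseteq D$ of entries of $\bar a$, has the correct 1-types, and satisfies $\gamma_i[\bar a]$. Given a task, take $\tau'$ from (C3). Choose $J$ placements $Y$ of its new elements in $D$, respecting 1-types. Do this so that all the chosen elements lie in different blocks, none of which meets $X$.

A placement *succeeds* if the proposal for every $Z\subseteq X\cup Y$ with $|Z|\ge2$ and $Z\cap Y\ne\emptyset$ is the corresponding restriction of $\tau'$. These $J$ events are independent, and each has probability at least $\varepsilon:=M^{-2^w}$. If $Y$ succeeds and $\mathfrak D{\restriction}X=\tau$, induction on $|Z|$ shows that all these proposals are accepted. Then $Y$ witnesses $\psi_i$ for $\bar a$. Hence $\mathfrak D\models\varphi$ provided that every task has a successful placement.

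For infinite $B$, take countably infinitely many blocks and placements. There are countably many tasks, and each fails with probability zero.

For finite $B$, put $\zeta=12nwm|B|/\varepsilon$ and $J=\zeta^4$. Then $|D|\le\zeta^5$, and there are at most $nM|D|^w\le\zeta^{6\zeta}$ tasks. Each fails with probability at most $e^{-\varepsilon J}\le e^{-\zeta^3}$. As $\zeta\ge4$, we have $6\zeta\ln\zeta<\zeta^3$, so with positive probability no task fails. ∎

### 3.3. Profiles and ranks

A *profile* over $\mathcal T$ is a triple $u=(\alpha,\Lambda,p)$. Here $\alpha\in\boldsymbol\alpha$, $\Lambda=\Lambda^-\subseteq L$, and $p$ assigns a subset of $\boldsymbol\alpha$ to each nonempty $S\subseteq L$. We require:

- **(P1)** $\eta(x,x)$ is true for the 1-type $\alpha$ and the loops $\Lambda$.
- **(P2)** $\alpha\in p(S)$ whenever $\emptyset\ne S\subseteq\Lambda$.
- **(P3)** $(\alpha,S,\beta)$ is admissible whenever $\beta\in p(S)$.

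There are at most $\Pi:=t\,2^k\,2^{t4^k}$ profiles.

For $u'=(\alpha',\Lambda',p')$, there is a *step* $u\xrightarrow{F}u'$ if:

- **(S1)** $F\cap F^-\subseteq\Lambda\cap\Lambda'$.
- **(S2)** For all nonempty $S\subseteq F$, we have $p'(S)\cup\{\alpha'\}\subseteq p(S)$ and $p(S^-)\cup\{\alpha\}\subseteq p'(S^-)$.

These conditions are equivalent to $u'\xrightarrow{F^-}u$. The step is a *$j$-step* if $(\alpha,F,\alpha')$ is $j$-admissible. A *certificate* is a nonempty set $Q$ of profiles in which every 1-type of $\boldsymbol\alpha$ occurs and every member has, for each $j$, a $j$-step to a member.

Put $R=\Pi\cdot(2k)!$. A *rank* is a function $r:L\to\{-R,\dots,R\}$ with $r(T^-)=-r(T)$. A *ranked certificate* is defined like a certificate, but consists of pairs $(u,r)$. A step $(u,r)\xrightarrow F(u',r')$ must additionally satisfy:

- **(S3)** $r'(T)\ge r(T)$ for all $T\in F$, with strict inequality if $T$ is strict in $F$.

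Bounding the length of strict chains is also central to [7, 20]. We do it for all relations simultaneously, using appearance records in the style of [13].

**Lemma 4.** *If $\mathfrak A\models\varphi$, there is a certificate over $\mathcal T_{\mathfrak A}$. If $\mathfrak A$ is chain-finite, there is a ranked one.*

*Proof.* For $a\in A$, let $u_a=(\mathrm{tp}(a),\mathrm{lk}(a,a),p_a)$, where
$$p_a(S)=\{\mathrm{tp}(b):S\subseteq\mathrm{lk}(a,b)\}.$$
By Claim 2 this is a profile. By transitivity, $u_a\xrightarrow{\mathrm{lk}(a,b)}u_b$ for all $a,b$, and this is a $j$-step when $\lambda_j[a,b]$ holds. So the $u_a$ form a certificate.

Now let $\mathfrak A$ be chain-finite. For $T\in L$, define ordinals by well-founded recursion:
$$h_T(a)=\sup\{h_T(b)+1: T\text{ is strict in }\mathrm{lk}(a,b)\}.$$
If $T$ is strict in $\mathrm{lk}(a,b)$, then $h_T(b)<h_T(a)$. If both $T(a,b)$ and $T(b,a)$ hold, then $a$ and $b$ have the same strict successors, so $h_T(b)=h_T(a)$.

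Form a labelled directed graph on the pairs $s=(u,\pi)$, where $u$ is a realised profile and $\pi$ is an enumeration of $L$. It has at most $R$ vertices. Let $a_s$ be an element of profile $u$ for which $(h_{\pi_1},\dots,h_{\pi_{2k}})$ is lexicographically least. For each $j$, choose $b$ with $\lambda_j[a_s,b]$ and let $F=\mathrm{lk}(a_s,b)$. Draw an edge labelled $F$ from $s$ to $(u_b,\pi')$. Here $\pi'$ lists first $F$ and then $L\setminus F$, each in the order given by $\pi$.

A *$T$-walk* is a walk all of whose labels contain $T$. We claim that $T$ is strict in no label of a closed $T$-walk. Along such a walk the position of $T$ in the enumeration never increases, so it has a constant value $\ell$. Hence the first $\ell$ entries are the same at all its vertices and belong to all its labels.

Consider the vector of these $\ell$ heights along an edge $s\to s'$ of the walk. From $a_s$ to the witness $b$, no coordinate increases, and the last one decreases if $T$ is strict. From $b$ to $a_{s'}$, the vector does not increase lexicographically, by the choice of $a_{s'}$. As the walk is closed, no decrease is possible. This proves the claim.

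It follows that on any $T$-walk, the edges in which $T$ is strict have distinct sources. Let $d_T(s)\le R$ be the largest number of such edges on a $T$-walk from $s$. Let $Q$ consist of the pairs $(u,r)$ for which some vertex $s=(u,\pi)$ satisfies
$$r(T)+d_T(s)\le R\quad\text{for all }T\in L.\tag{2}$$
Every realised profile occurs in $Q$ with rank $0$.

Given (2) and an edge $s\xrightarrow Fs'$, define $r'$ on each pair $\{T,T^-\}$ as follows, always with $r'(T^-)=-r'(T)$.

- If neither symbol is in $F$, put $r'(T)=0$.
- If both are, put $r'(T)=r(T)$. Neither $d_T$ nor $d_{T^-}$ increases along this edge.
- If $T$ is strict in $F$, put $r'(T)=\max(r(T)+1,0)$. Here $d_T(s')\le d_T(s)-1$ and $r'(T^-)\le0$.

In each case (S3) holds, and (2) holds for $r'$ and $s'$. In particular $|r'|\le R$. So $Q$ is a ranked certificate. ∎

### 3.4. Building a finite skeleton

Fix a ranked certificate $Q$. It is not enough to connect its members by steps and take transitive closures. A $T_1$-path and a different $T_2$-path might then share their endpoints, creating an inadmissible link containing both symbols.

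To prevent this, we write the truth value of each statement $\beta\in p(S)$ as a sum of *shares*, one for each member of $S$. Each relation constrains only its own share. For symmetric relations, this is additive secret sharing, and it is related to the copying constructions for modal logics with intersection (see, e.g., [2]). For directed relations the shares must drift, and the ranks keep that drift small enough to work modulo a fixed number.

**Gaps.** An *index* is a pair $z=(S,\beta)$ with $\emptyset\ne S\subseteq L$ and $\beta\in\boldsymbol\alpha$. For $u=(\alpha,\Lambda,p)$, define $\mathrm{out}_u(z),\mathrm{in}_u(z)\in\{0,1\}$ by
$$\mathrm{out}_u(z)=1\iff\beta\in p(S),\qquad \mathrm{in}_u(z)=1\iff\beta\in p(S)\cup\{\alpha\}.$$
If the two values differ, then $S\not\subseteq\Lambda$ by (P2). So we can fix *gaps* $g_u(z,T)\in\{0,1\}$, for $T\in S$, such that
$$\sum_{T\in S}g_u(z,T)=\mathrm{in}_u(z)-\mathrm{out}_u(z),\qquad g_u(z,T)=0\ \text{ if }T\in\Lambda.$$

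**Elements.** Put $N=12kR+2$. Let $B$ consist of all tuples $(u,r,\kappa,v)$ such that:

- $(u,r)\in Q$;
- $\kappa:L\to\{0,1\}$ satisfies $\kappa(T)=\kappa(T^-)$;
- for every index $z=(S,\beta)$, the shares $v(z,T)\in\mathbb Z_N$, $T\in S$, sum to $\mathrm{out}_u(z)$ modulo $N$.

We write $\alpha_a,\Lambda_a,r_a,g_a$, and so on, for the data belonging to $a\in B$.

**Relations.** For $T\in L$ and $a,b\in B$, put $d=r_b(T)-r_a(T)$. Write $a\preceq_Tb$ if:

1. $\kappa_a(T)=\kappa_b(T)$;
2. $d\ge0$, and $T\in\Lambda_a$ in case $d=0$;
3. for every index $z=(S,\beta)$ with $T\in S$, there is an integer $\delta$ with
$$v_a(z,T)-v_b(z,T)\equiv\delta\pmod N,\qquad g_b(z,T)\le\delta\le3d.$$

The relation $\preceq_T$ is transitive, since under composition the nonnegative numbers $d$ add, and so do the nonnegative numbers $\delta$. Let $T(a,b)$ hold if $a\preceq_Tb$ and $b\preceq_{T^-}a$. Then each $T$ is transitive, $T^-$ is its converse, and $\mathrm{lk}(a,a)=\Lambda_a$.

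**Claim 5.** *If $S=\mathrm{lk}(a,b)$ is nonempty, then $\alpha_b\in p_a(S)$.*

*Proof.* Let $z=(S,\alpha_b)$. Summing condition 3 over $T\in S$ gives $\mathrm{out}_a(z)\equiv\mathrm{out}_b(z)+\Delta\pmod N$, where
$$\mathrm{in}_b(z)-\mathrm{out}_b(z)\le\Delta\le 2k\cdot3\cdot2R.$$
Since $\mathrm{in}_b(z)=1$, we get $1\le\mathrm{out}_b(z)+\Delta\le N-1$. Thus $\mathrm{out}_a(z)\ne0$. ∎

**Claim 6.** *Let $a=(u,r,\kappa,v)\in B$, and let $(u,r)\xrightarrow F(u',r')$ be a step within $Q$. Then some $b=(u',r',\kappa',v')\in B$ has $\mathrm{lk}(a,b)=F$.*

*Proof.* Call $T\in L$ *forward* if $T$ is strict in $F$, and *backward* if $T^-$ is. Call it *neutral* if both $T,T^-$ are in $F$, and *free* if neither is. By (S1), the gaps of $u$ and $u'$ vanish at neutral symbols. Let $\kappa'$ differ from $\kappa$ exactly at the free symbols.

Fix an index $z=(S,\beta)$, which we omit from the notation. We put $v'(T)=v(T)-\delta_T$, where the integers $\delta_T$, $T\in S$, must sum to $\mathrm{out}_u-\mathrm{out}_{u'}$. Start with $\delta_T=g_{u'}(T)$ for forward $T$, $\delta_T=-g_u(T)$ for backward $T$, and $\delta_T=0$ otherwise. Let $e$ be the required sum minus the present sum. Then $|e|\le2$. If $e\neq0$, add $e$ to one $\delta_T$, chosen as follows.

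- If $S$ contains a free symbol, choose it.
- Otherwise, if $e>0$, choose a forward symbol. One exists: if not, then $S^-\subseteq F$ and the present sum is $\mathrm{out}_u-\mathrm{in}_u$, so $e=\mathrm{in}_u-\mathrm{out}_{u'}\le0$ by (S2).
- Otherwise $e<0$, and we choose a backward symbol. One exists: if not, then $S\subseteq F$ and the present sum is $\mathrm{in}_{u'}-\mathrm{out}_{u'}$, so $e=\mathrm{out}_u-\mathrm{in}_{u'}\ge0$ by (S2).

Now $g_{u'}(T)\le\delta_T\le3$ for forward $T$, $g_u(T)\le-\delta_T\le3$ for backward $T$, and $\delta_T=0$ for neutral $T$. Do this for every index. By (S1) and (S3), we obtain $a\preceq_Tb$ for $T\in F$ and $b\preceq_Ta$ for $T\in F^-$. Hence $F\subseteq\mathrm{lk}(a,b)$. Free symbols are excluded from the link by $\kappa'$, and backward ones by the ranks. ∎

Claim 6 gives (K3), and (P1) gives (K2). Claim 5 and (P3) give (K1) for nonempty links. Empty links need one condition on the catalogue. Call $\mathcal T$ *total* if $(\alpha,\emptyset,\alpha')$ is admissible for all $\alpha,\alpha'\in\boldsymbol\alpha$. By Claim 2, every $\mathcal T_{\mathfrak A}$ is total.

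Thus a ranked certificate over a total catalogue yields a finite skeleton. Since $t=2^n$, $k\le n$ and $\log R=2^{O(n)}$, its size is
$$|B|\le\Pi\,(2R+1)^k\,2^k\,N^{2kt4^k}=2^{2^{O(n)}}.\tag{3}$$

### 3.5. Smaller skeletons for equivalences

**Lemma 7.** *Suppose that each $\lambda_j$ mentions at most one transitive symbol, and that $\mathfrak A\models\varphi$ interprets all the $T_i$ as equivalences. Then there is a skeleton over $\mathcal T_{\mathfrak A}$ of size at most $(2t^2)^{k+1}$.*

*Proof.* For each $i\le k$ and $\alpha\in\boldsymbol\alpha$, choose a $T_i$-class $A_{i,\alpha}$ in which $\alpha$ is realised. Let $H=\boldsymbol\alpha\times\boldsymbol\alpha\times\{0,1\}$, and give $(\beta,\alpha,e)$ the 1-type $\beta$. Let $f_i(\beta,\alpha,e)$ be $\alpha$ if $\beta$ is realised in $A_{i,\alpha}$, and $\beta$ otherwise. The fibre $f_i^{-1}(\alpha)$ contains exactly the 1-types of $A_{i,\alpha}$, each at least twice.

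We use a higher-dimensional version of the cyclic table in [18]. Identify $H$ with a cyclic group and put $B=H^{k+1}$. Give $a\in B$ the 1-type of the sum $\Sigma a$ of its coordinates. Let $T_i(a,b)$ hold if $a,b$ agree outside coordinate $i$ and $f_i(\Sigma a)=f_i(\Sigma b)$.

Distinct elements have link $\emptyset$ or $\{T_i,T_i^-\}$. In the second case their 1-types occur in a common $T_i$-class of $\mathfrak A$. Also $\mathrm{lk}(a,a)=L$, as in $\mathfrak A$. So (K1) and (K2) hold.

For (K3), suppose $\lambda_j$ mentions $T_i$. Take $a'\in A_{i,f_i(\Sigma a)}$ of 1-type $\alpha_a$, and $b'$ with $\lambda_j[a',b']$. We find $b\ne a$ with the 1-type of $b'$. If $T_i(a',b')$ holds, change coordinate $i$ of $a$, keeping the sum in the same fibre. Otherwise change coordinate $k+1$. In both cases
$$\mathrm{lk}(a,b)=\mathrm{lk}(a',b')\cap\{T_i,T_i^-\},$$
so $\eta\wedge\lambda_j$ remains true. If $\lambda_j$ mentions no transitive symbol, take any $a'$ of 1-type $\alpha_a$ and change coordinate $k+1$. ∎

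### 3.6. Adding constants

Now let $\varphi$ be any normal form sentence. The *named part* of a structure is its substructure on the values of the constants, together with its nullary facts. There are at most doubly exponentially many possible named parts $\mathfrak C$. For each we define a pure sentence $\varphi_{\mathfrak C}$ describing the unnamed elements. Ordinary symbols are handled in the standard way. The point needing care is that transitive paths may pass through $\mathfrak C$.

For every symbol $P$ of arity $\ell$ and every pattern $\rho\in(C\cup\{*\})^\ell$ containing a star, introduce a symbol $P_\rho$ with one argument per star. For transitive $T$, the symbol $T_{**}$ is $T$ itself. All other new symbols are ordinary. Put
$$\widehat T(x,y):=T(x,y)\vee\bigvee_{c\in C}\big(T_{*c}(x)\wedge T_{c*}(y)\big).$$

Let $\xi$ be quantifier-free, and let $s$ be a partial map from variables to $C$. To obtain $\xi^s$, first substitute according to $s$ and replace constants by their values. Then:

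- evaluate ground atoms in $\mathfrak C$ and replace the remaining equalities by $\bot$;
- replace $T$ by $\widehat T$ in transitive atoms with two variables;
- rewrite all other atoms using the symbols $P_\rho$.

View each conjunct of (1) as $\forall\bar x\exists\bar y\,\xi$, and replace it by
$$\bigwedge_s\forall\bar x_s\,\exists\bar y\bigvee_{s'}\xi^{s\cup s'}.$$
Here $s$ and $s'$ range over partial maps to $C$ from $\bar x$ and $\bar y$, respectively, and $\bar x_s$ lists the variables of $\bar x$ on which $s$ is undefined. A guard $\gamma_i^s$ is a truth value or an ordinary atom with variables exactly $\bar x_s$. Polarities are unchanged. So the result can be written in the form (1).

Finally, for every transitive symbol $T$ and all $c,d\in C$, conjoin to $\eta$:
$$T(x,y)\wedge T_{*c}(y)\to T_{*c}(x),\qquad T_{c*}(x)\wedge T(x,y)\to T_{c*}(y);\tag{4}$$
$$T_{*c}(x)\to T_{*d}(x),\qquad T_{d*}(x)\to T_{c*}(x)\qquad\text{if }\mathfrak C\models T[c,d];\tag{5}$$
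$$\neg\big(T_{c*}(x)\wedge T_{*d}(x)\big)\qquad\text{if }\mathfrak C\not\models T[c,d].\tag{6}$$
This defines $\varphi_{\mathfrak C}$. Its length is $|\varphi|^{O(1)}(|C|+1)^w$. Its width and its number of transitive symbols are no larger than those of $\varphi$, and no $\lambda_j$ acquires a new transitive symbol.

**Lemma 8.** *If $\mathfrak A\models\varphi$ has named part $\mathfrak C$ and $A\ne C$, then $\varphi_{\mathfrak C}$ has a model on $A\setminus C$ whose transitive relations are the restrictions of those of $\mathfrak A$. Conversely, if $\mathfrak B\models\varphi_{\mathfrak C}$, then $\varphi$ has a model on $B\uplus C$.*

*Proof.* For the first statement, interpret $P_\rho$ by filling the stars of $\rho$ in $P^{\mathfrak A}$. By transitivity, $\widehat T$ coincides with $T$ and (4)–(6) hold. The translated conjuncts just distinguish named from unnamed values of the variables, so they hold too.

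Conversely, define a structure on $B\uplus C$ from $\mathfrak C$ and the $P_\rho$, interpreting $T$ on $B$ as $\widehat T$. The same case distinction shows that it satisfies (1). It remains to check transitivity.

First, (4) holds with $\widehat T$ in place of $T$. Indeed, suppose $T_{*d}(x)$, $T_{d*}(y)$ and $T_{*c}(y)$. Then $T(d,c)$ holds by (6), so $T_{*c}(x)$ holds by (5). The other implication is symmetric.

Now consider a two-edge $T$-path. If at least two of its three positions are named, use (5), (6) or transitivity in $\mathfrak C$. If only the middle is named, use the definition of $\widehat T$. If only one end is named, use the strengthened (4). If none is named and both edges belong to $T^{\mathfrak B}$, use transitivity in $\mathfrak B$. In the remaining case one edge passes through some $c\in C$, and the strengthened (4) shows that the endpoints are also connected through $c$. ∎

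### 3.7. Size of models

**Theorem 9.** *A TGF+PG sentence has a finite model if and only if it has a chain-finite model. It then has a model of triply exponential size. Doubly exponential size suffices in each of the following cases:*

- *(a) there are no constants;*
- *(b) the arity is bounded by a fixed number;*
- *(c) the sentence is simple and has a model interpreting all transitive symbols, if any, as equivalences.*

*Proof.* Finite models are chain-finite. For the converse, apply Lemma 1 and take a chain-finite model, in case (c) the one given, with named part $\mathfrak C$. If all its elements are named, we are done. Otherwise Lemma 8 gives a chain-finite model of $\varphi_{\mathfrak C}$.

The length $n$ of $\varphi_{\mathfrak C}$ is at most exponential in the original length, and polynomial in cases (a) and (b). The parameters $k$ and $w$ are always polynomial. Lemma 4 and (3) give a skeleton of size $2^{2^{O(n)}}$. In case (c), Lemma 7 gives one of size $2^{O(n(k+1))}$. Lemma 3 turns the skeleton into a model of $\varphi_{\mathfrak C}$ within the required bound, and Lemma 8 adds the elements of $C$. ∎

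To model *equivalence guards*, replace each $T(x,y)$ by $T(x,y)\wedge T(y,x)$ and add $\forall x\,T(x,x)$. This preserves simplicity. A model of the original sentence in which $T$ is an equivalence satisfies the translation. Conversely, a model of the translation becomes such a model when $T$ is replaced by $T\cap T^-$.

**Corollary 10.** *TGF with constants and positive combinations of equivalence guards has the finite model property, with a triply exponential bound. For atomic equivalence guards the bound is doubly exponential, and satisfiability is N2ExpTime-complete.*

The complexity upper bound follows by guessing and checking a model. The lower bound is inherited from TGF.

## 4. Satisfiability and finite satisfiability

### 4.1. Decision procedures

**Lemma 11.** *A pure sentence is satisfiable if and only if it has a certificate over a total catalogue. It is finitely satisfiable if and only if it has a ranked certificate over a total catalogue.*

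*Proof.* In view of Section 3, it remains to turn an unranked certificate $Q$ into a skeleton. Build a forest labelled by profiles, with one root for each member of $Q$. For each $j$, give each vertex $a$ a child $b$ according to a $j$-step, say with label $F$. Label the directed edge $(a,b)$ by $F$, the edge $(b,a)$ by $F^-$, and the loop $(a,a)$ by $\Lambda_a$. Let $T$ be the transitive closure of the edges whose labels contain $T$.

Every walk from $a$ to $b\ne a$ traverses each edge of the simple path from $a$ to $b$ in that direction. So $S=\mathrm{lk}(a,b)$ is the intersection of the labels on this path. This gives (K3). If $S\ne\emptyset$, applying (S2) along the path gives $\alpha_b\in p_a(S)$.

A closed walk that leaves $a$ uses some edge at $a$ in both directions. So $\mathrm{lk}(a,a)=\Lambda_a$ by (S1). Now (K1) and (K2) follow from (P1)–(P3) and totality. ∎

**Theorem 12.** *Satisfiability and finite satisfiability of TGF+PG are in 3ExpTime. They are in 2ExpTime without constants, and also for bounded arity.*

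*Proof.* First consider a pure sentence of length $n$. For each nonempty set $\boldsymbol\alpha$ of 1-types, do the following.

1. Start with all ordinary structures of size at most $w$ whose 1-types lie in $\boldsymbol\alpha$. Repeatedly delete those that violate (C2) or (C3), or have a deleted substructure. This leaves the largest catalogue $\mathcal T$ with 1-types in $\boldsymbol\alpha$. Continue only if $\mathcal T$ is total and contains all of $\boldsymbol\alpha$.
2. Start with all profiles over $\mathcal T$ or, for finite satisfiability, all pairs of a profile and a rank. Repeatedly delete those that, for some $j$, have no $j$-step to a surviving member. Accept if every member of $\boldsymbol\alpha$ still occurs.

Acceptance is correct by Lemma 11. Conversely, let $\mathfrak A$ be a model (a finite one, respectively), and take the set $\boldsymbol\alpha$ it realises. Then $\mathcal T\supseteq\mathcal T_{\mathfrak A}$, with the same 1-types. Admissibility and $j$-admissibility are preserved when the catalogue grows. So $\mathcal T$ is total, and the certificate from Lemma 4 survives step 2. The running time is doubly exponential in $n$.

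For an arbitrary sentence, apply Lemma 1 and enumerate the named parts $\mathfrak C$. Accept if some nonempty $\mathfrak C$ is itself a model, or if some $\varphi_{\mathfrak C}$ passes the test. This is correct by Lemma 8. The time bounds follow from the estimates on $n$ in Theorem 9. ∎

### 4.2. Lower bounds

Kieroński [16] proved that two-variable GF+TG is 2ExpTime-hard by using transitivity to compare configurations of an alternating machine. We follow that idea, and gain an exponential by storing an exponentially long address at a single element. Constants give a similar gain in [21, 9].

**Theorem 13.** *For equality-free GF+TG with one constant and one transitive symbol, satisfiability and finite satisfiability are 3ExpTime-hard. This logic has finitely satisfiable sentences of length polynomial in $n$ all of whose models have at least $2^{2^{2^n}-1}$ elements.*

*The same holds with two equivalence symbols in place of the transitive one, if their conjunction may be used as a guard.*

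*Proof.* Let $W=2^{2^n}$. Let $\mathcal M$ be an alternating machine all of whose computations halt when started on a blank cyclic tape of length $W$. In a non-halting state $q$, reading $s$, it has two transitions $\delta_e(q,s)=(q',s',d)$, where $e\in\{0,1\}$ and $d=\pm1$. Deciding acceptance, given $\mathcal M$ and $n$ in unary, is 3ExpTime-hard: the finite control can write an input, and a clock ensures halting.

**Addresses.** For $i<2^n$, let $[i]_x$ be the $n$-digit binary expansion of $i$, with the constant $c$ for 0 and $x$ for 1. The *address* of $x$ is the number below $W$ whose $i$-th bit is the truth value of $\mathit{Bit}(x,[i]_x)$. Put $\langle i\rangle_{xy}=(x,y,[i]_x,[i]_y)$.

Fix a deterministic finite automaton, with initial state $p_0$ and transition function $\Delta$, that reads two addresses in parallel from the least significant bit. Choose it so that its last state determines four properties:

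- $\mathit{Eq}$: the addresses are equal;
- $\mathit{Suc}$: the second is the first plus one, modulo $W$;
- $\mathit{Min}$: the first is $0$;
- $\mathit{Max}$: the first is $W-1$.

Treat these four names as binary symbols. Let $\mathit{ans}_p(x,y)$ be the conjunction of the four literals determined by state $p$.

Take a unary symbol $\mathit{Cell}$, whose elements we call *cells*, and a symbol $H_p$ of arity $2n+2$ for each state $p$. For $\bar h=(x,y,\bar s,\bar t)$ and a pair of bits $\mathbf b$, let $\mathbf b(\bar h)$ say that $\mathit{Bit}(x,\bar s)$ and $\mathit{Bit}(y,\bar t)$ have the truth values $\mathbf b$. Include the universal closures of
$$\mathit{Cell}(x)\to H_{p_0}(\langle0\rangle_{xx}),\qquad T(x,y)\to H_{p_0}(\langle0\rangle_{xy})\wedge H_{p_0}(\langle0\rangle_{yx}),$$
$$H_p(\bar h)\to\big(\mathbf b(\bar h)\to H_{\Delta(p,\mathbf b)}(\bar h')\big),\qquad H_p(\bar g)\to\big(\mathbf b(\bar g)\to\mathit{ans}_{\Delta(p,\mathbf b)}(x,y)\big).$$
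Here $\bar g=\langle2^n-1\rangle_{xy}$, and for each $0\le\ell<n$ we take
$$\bar h=(x,y,\ \bar u\,c\,x^\ell,\ \bar v\,c\,y^\ell),\qquad\bar h'=(x,y,\ \bar u\,x\,c^\ell,\ \bar v\,y\,c^\ell),$$
with $\bar u,\bar v$ tuples of $n-\ell-1$ fresh variables each. All these sentences are guarded.

By induction on $i$, the axioms force $H_p(\langle i\rangle_{ab})$ for the state $p$ reached before position $i$. This applies whenever $a=b$ is a cell, or $a,b$ are related by $T$ in either direction. So in every model the four symbols have their intended meaning on such pairs.

Conversely, the axioms can be satisfied for any assignment of addresses to cells, as long as $T$ relates only cells. Take $c$ to be an extra element, and give the four symbols their intended meaning. Let $H_p$ contain exactly the tuples $\langle i\rangle_{ab}$, for cells $a,b$, prescribed by the runs. This is unambiguous because such a tuple determines $a$, $b$ and $i$.

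**Computations.** Using unary symbols, give each cell exactly one value of each of the following attributes. The *global* attributes are a level in $\mathbb Z_4$, a branch in $\{0,1\}$, an initial flag, a state and a scanned symbol. The remaining attributes are a tape symbol and a head flag. The following conditions are expressible by guarded sentences of polynomial length.

1. Some initial cell has address 0. Every initial cell has the initial state and a blank tape symbol, and has the head flag exactly if its address is 0.
2. For each cell $x$ of address below $W-1$, there is a cell $y$ with the next address and the same global attributes. It satisfies $T(x,y)$ if the level is odd, and $T(y,x)$ if it is even.
3. For each cell $x$ of address 0 with a universal (existential) state, and for both (for some) $e$, there is a cell $y$ with address 0, the next level and branch $e$. It satisfies $T(x,y)$ if the level of $x$ is even, and $T(y,x)$ if it is odd.
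4. No cell has a rejecting state. At a cell with the head flag, the tape symbol equals the scanned symbol.
5. Suppose cells $x,y$ are related by $T$ in either direction, $x$ has a non-halting state $q$ and scanned symbol $s$, and $y$ has the next level and branch $e$. Let $\delta_e(q,s)=(q',s',d)$. Then:
   - $y$ has state $q'$;
   - if the addresses are equal, the tape symbol of $y$ is $s'$ when $x$ has the head flag, and is that of $x$ otherwise;
   - if the address of $y$ is that of $x$ plus $d$ modulo $W$, their head flags agree.

**Correctness.** In any model, use condition 2 to fix a *row* of $W$ cells starting from each cell of address 0. Some row represents the initial configuration.

Suppose the row of $x$ represents a configuration and $y$ is given by condition 3. By transitivity, $T$ leads from every cell of the even-level row to every cell of the odd-level row. By conditions 4 and 5, the row of $y$ therefore represents the $e$-successor configuration. Induction on the remaining running time shows that every represented reachable configuration is accepting. So $\mathcal M$ accepts.

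Conversely, take a finite accepting computation tree and create one row for each node. Add the edges required by conditions 2 and 3, and close them transitively. No edge leaves an odd-level row, and no edge enters an even-level row from outside. So related cells lie in the same row or in the rows of a parent and its child. Condition 5 thus applies only when $x$ lies in the parent row and $y$ in the child row, where it holds. We obtain a finite model.

For the size bound, take a deterministic machine that marks one tape position, runs a binary counter on the others, and accepts. It visits at least $2^{W-1}$ configurations. In every model, their rows start at distinct cells.

For equivalences $E_0,E_1$, use $E_0(x,y)\wedge E_1(x,y)$ in condition 2. In condition 3 use $E_i(x,y)$, where $i$ is the parity of the level of $x$. State the universal axioms for both symbols. Rows of consecutive configurations are again fully related. In the intended model, each class is a single row or a row together with its children's rows. The rest of the argument is unchanged. ∎

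So both problems are 3ExpTime-complete for TGF+PG, and also for TGF+TG and equality-free GF+TG with constants. The triply exponential bounds of Theorem 9 and Corollary 10 are tight.

If addresses are instead stored in $n$ unary predicates, conditions 1–5 recover the known 2ExpTime lower bound, without constants and with arity two. The remaining bounds of Theorem 12 are therefore tight too, for every arity bound of at least two.

### 4.3. GF+TG with equality

A constant can make a transitive relation universal, much like a spy point in hybrid logic [4]. The reduction from the Gödel class with identity used in [21, 9] then applies.

**Theorem 14.** *Satisfiability and finite satisfiability of GF+TG with equality are undecidable, already with one constant, one transitive symbol and three variables.*

*Proof.* Given a relational sentence $\forall xy\exists z\,\psi$ with equality, take fresh symbols $c,T,G$ and form
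$$\forall x\exists y\big(T(x,y)\wedge y=c\big)\ \wedge\ \forall x\exists y\big(T(y,x)\wedge y=c\big)\ \wedge\ \forall xy\big(T(x,y)\to\exists z(G(x,y,z)\wedge\psi)\big).$$
With the trivial guards $x=x$ added, this is a GF+TG sentence. The first two conjuncts and transitivity make $T$ universal, so each of its models satisfies $\forall xy\exists z\,\psi$. Conversely, a model of the latter sentence expands to a model of the former by choosing $c$ arbitrarily and making $T$ and $G$ full. The domain is unchanged in both directions. ∎

## 5. Conclusion

The finite model property of TGF extends to transitive guards in the following form: infinite strict chains are the only obstacle to finite models, even with constants and intersections of guards. The expectation of [18] that constants preserve decidability is correct for TGF+TG, at the cost of exactly one exponential. It fails for GF+TG with equality.

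Our constructions duplicate elements, so they do not cover the result of [18] on constant-free GF+TG with equality. We leave open whether finite satisfiability of that logic stays decidable with conjunctions of guards. Theorem 14 also leaves open the two-variable case of GF+TG with both equality and constants.

## References

[1] H. Andréka, J. van Benthem, I. Németi. Modal languages and bounded fragments of predicate logic. *J. Philos. Log.* 27, 1998.

[2] P. Balbiani. Intuitionistic modal logics: epistemic reasoning with distributed knowledge. arXiv:2509.13038, 2025.

[3] B. Bednarczyk, E. Kieroński. Guarded fragments meet dynamic logic: the story of regular guards. *KR*, 2025.

[4] P. Blackburn, J. Seligman. Hybrid languages. *J. Log. Lang. Inf.* 4, 1995.

[5] E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.

[6] A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.

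[7] D. Danielski, E. Kieroński. Finite satisfiability of unary negation fragment with transitivity. *MFCS*, 2019.

[8] O. Fiuk. Random models and the guarded fragment. *STACS*, 2026. Full version: arXiv:2601.05247.

[9] O. Fiuk. The guarded fragment with nested equivalences. *LICS*, 2026. arXiv:2605.15072.

[10] W. Goldfarb. The unsolvability of the Gödel class with identity. *J. Symb. Log.* 49, 1984.

[11] E. Grädel. On the restraining power of guards. *J. Symb. Log.* 64, 1999.

[12] E. Grädel, P. Kolaitis, M. Vardi. On the decision problem for two-variable first-order logic. *Bull. Symb. Log.* 3, 1997.

[13] Y. Gurevich, L. Harrington. Trees, automata, and games. *STOC*, 1982.

[14] Y. Gurevich, S. Shelah. Random models and the Gödel case of the decision problem. *J. Symb. Log.* 48, 1983.

[15] Y. Kazakov. *Saturation-Based Decision Procedures for Extensions of the Guarded Fragment*. PhD thesis, Universität des Saarlandes, 2006.

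[16] E. Kieroński. On the complexity of the two-variable guarded fragment with transitive guards. *Inf. Comput.* 204, 2006.

[17] E. Kieroński, A. Malinowski. The triguarded fragment with transitivity. *LPAR*, 2020.

[18] E. Kieroński, S. Rudolph. Finite model theory of the triguarded fragment and related logics. *LICS*, 2021. arXiv:2101.08377.

[19] E. Kieroński, S. Rudolph, M. Šimkus. The triguarded fragment. arXiv:2608.02013, 2026.

[20] E. Kieroński, L. Tendera. Finite satisfiability of the two-variable guarded fragment with transitive guards and related variants. *ACM Trans. Comput. Log.* 19, 2018.

[21] S. Rudolph, M. Šimkus. The triguarded fragment of first-order logic. *LPAR*, 2018.

[22] W. Szwast, L. Tendera. The guarded fragment with transitive guards. *Ann. Pure Appl. Log.* 128, 2004.
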